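# Oriented saturation functions: infinitely many orders of magnitude and a sharp universal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bošković and Keszegh showed that saturation functions of oriented graphs have at least four orders of magnitude. They asked whether there are only finitely many, and whether there is a nontrivial universal upper bound. We answer both questions. The orders $n(\log n)^{1/k}$, for every integer $k\ge5$, and the order $n\log\log n$ are each attained by a single oriented graph. Moreover, every oriented graph, and every finite family of oriented graphs, has saturation function $O(n\log n)$. This bound is best possible.

## 1. Introduction

An *oriented graph* is a finite digraph without loops, parallel arcs or opposite arcs. Let $\mathcal F$ be a nonempty family of oriented graphs, each with at least one arc. An oriented graph is *$\mathcal F$-saturated* if it contains no member of $\mathcal F$ as a subgraph, but adding an arc between any two nonadjacent vertices, in either direction, creates one. Let $\operatorname{sat}(n,\mathcal F)$ be the minimum number of arcs in such a graph on $n$ vertices. We write $\operatorname{sat}(n,G)$ when $\mathcal F=\{G\}$.

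**Previous results.** For undirected graphs, the saturation function is bounded or linear [8]. For the directed triangle it is $\Theta(n\log n)$, by work of Füredi, Horak, Pareek and Zhu [4]. Bošković and Keszegh [1] proved that oriented graphs realize at least the four orders
$$O(1),\qquad \Theta(n),\qquad \Theta(n\sqrt{\log n}),\qquad \Theta(n\log n).$$
They asked whether the number of orders is finite [1, Question 4.3].

To my knowledge, the best upper bound for arbitrary $G$ was $\operatorname{sat}(n,G)<\binom n2$ for large $n$, due to Jacobson and Tennenhouse [6]. Question 4.1 of [1] asks for a nontrivial universal bound.

**New results.**

**Theorem 1.** *For every integer $m\ge3$ there are connected oriented graphs $G_m$ and $G'_m$ with*
$$\operatorname{sat}(n,G_m)=\Theta\big(n(\log n)^{1/(m+2)}\big),\qquad \operatorname{sat}(n,G'_m)=\Theta(n\log\log n).$$
*In particular, saturation functions of single oriented graphs have infinitely many orders of magnitude.*

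**Theorem 2.** *For every finite family $\mathcal F$ as above, $\operatorname{sat}(n,\mathcal F)=O(n\log n)$.*

The directed triangle shows that Theorem 2 is sharp.

**Conventions.** Logarithms have base 2, and $n$ is large. We write $X\Rightarrow Y$ if all arcs from $X$ to $Y$ are present. A vertex $z$ *separates* $a$ and $b$ if $a\to z\to b$ or $b\to z\to a$. A nonadjacent pair is *blocked* if adding either of its two arcs creates a forbidden graph. Every $\mathcal F$-free graph extends to a saturated graph on the same vertex set, and blocked pairs remain nonadjacent in the extension.

Theorem 2 determines many further saturation functions. Part (a) below was proved in [1] under additional hypotheses.

**Corollary 3.** *(a) If the ends of every arc of $G$ are separated in $G$, then $\operatorname{sat}(n,G)=\Theta(n\log n)$.*

*(b) Every other tournament $G$ on at least three vertices has $\operatorname{sat}(n,G)=\Theta(n)$.*

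*Proof.* The semisaturation theorem of [1] gives the lower bound $\Omega(n\log n)$ in (a), and $\Omega(n)$ for every graph without an isolated arc. Theorem 2 completes (a).

For (b), replace an unseparated pair by an independent set of $n-|V(G)|+2$ twins. The result contains no tournament on $|V(G)|$ vertices, and all pairs of twins are blocked. ∎

**Tools and credit.** Our examples build on the $n\sqrt{\log n}$ example of [1]. From it we take the use of a pendant arc to restrict indegrees, and the layered form of the saturated graph. The random labelling arguments go back to Hansel [5] and Katona–Szemerédi [7]. Step 2 of Section 6 adapts an idea of Kászonyi–Tuza [8] and Pikhurko [9]. We also use two classical theorems.

* **Sunflower lemma** [3]. A family of more than $r!(L-1)^r$ distinct $r$-sets contains a *sunflower* of size $L$, that is, $L$ sets whose pairwise intersections are all equal.
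* **Erdős–Hajnal theorem** [2]. For all $s,\gamma\ge2$ there is a finite $s$-uniform hypergraph with no Berge cycle of length at most $\gamma$ in which every 2-colouring of the vertices has a monochromatic edge.

## 2. The graphs of Theorem 1

Fix $m\ge3$ and put $r=m+1$. Define a tournament $Z$ on $T\cup C\cup B$ as follows.

* $T=\{x,u,w\}$, with $x\to u\to w\to x$.
* $C=\{c_i:i\in\mathbb Z_m\}$ spans any fixed tournament containing all arcs $c_i\to c_{i+1}$.
* $B=\{b_1,\dots,b_{m(m+2)}\}$, with $b_i\to b_j$ for $i<j$.
* $b_i\to c_i$, where indices in $C$ are read modulo $m$. Every other vertex of $C$ sends an arc to $b_i$.
* $C\Rightarrow T\Rightarrow B$.

This is the *plain case*. In the *primed case*, add one more vertex $b_0$ to $B$. It sends an arc to $b_1$ and receives an arc from every other vertex.

In either case, obtain $D$ from $Z$ by adding a vertex $t$ with
$$N^-(t)=C\cup\{x\},\qquad N^+(t)=\{w\}.$$
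Obtain $G$ from $D$ by adding a leaf $\ell$ with $\ell\to x$. We call this graph $G_m$ in the plain case and $G'_m$ in the primed case.

We need three properties. The first is immediate.

**(P1)** In $D$, the vertex $x$ is adjacent to every other vertex. The vertices $x,u,t$ have indegree $r$ in $D$, and all others have larger indegree. In $Z$, the vertices of indegree $r$ are exactly those of $T$.

**(P2)** Any two vertices of $Z$ are separated in $Z$. Unless both lie in $T$, they are separated by at least two vertices.

Indeed, two vertices of $T$ are separated by the third. The table covers the other pairs.

| Pair | Separating vertices |
|---|---|
| $c\in C$ and another vertex of $C\cup T$ | the in-neighbours of $c$ in $B$ |
| $c\in C$ and $b\in B$ | the vertices of $T$ |
| $p\in T$ and $b_i$, $i\ge1$ | $c_i$ and the successor of $p$ in $T$ |
| $b_i,b_j$ with $1\le i<j$, $i\not\equiv j\pmod m$ | $c_i,c_j$ |
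| $b_i,b_j$ with $1\le i<j$, $i\equiv j\pmod m$ | $b_{i+1},b_{i+2}$ |
| $b_0$ and a vertex of $T\cup\{b_1\}$ | $b_2,b_3$ |
| $b_0$ and $b_i$, $i\ge2$ | $b_1,c_i$ |

**(P3)** The ends of every arc of $D$ are separated in $D$.

This follows from (P2), the triangle $x\to t\to w\to x$, and the paths $c\to x\to t$ for $c\in C$.

## 3. Lower bounds in Theorem 1

Let $H$ be $G$-saturated, with $n$ vertices and $e$ arcs. Call a vertex an *apex* if it plays the role of $x$ in a copy of $D$ in $H$. Let $N$ be the number of non-apexes.

For each apex $v$, fix such a copy. Write $u(v),w(v),C(v)$ for the images of $u,w,C$, and put $R(v)=C(v)\cup\{w(v)\}$. An in-neighbour of $v$ outside the copy would give a copy of $G$. Hence, by (P1),
$$N^-_H(v)=R(v).$$
Thus every apex has indegree $r$. Every vertex of $R(v)$ has larger indegree and is a non-apex. The tournament on $R(v)$ has sink $w(v)$, and each of its other vertices has at least two out-neighbours in $R(v)$.

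**Lemma 4.** $2e\ge N\log(N/2)$.

*Proof.* Add an arc between two nonadjacent non-apexes. In the resulting copy of $G$, it cannot play $\ell\to x$, since its head would then be an apex of $H$. By (P3), its ends are separated in $H$.

Give the vertices of $H$ independent uniform signs. Call a non-apex *matched* if all its out-neighbours have sign $+$ and all its in-neighbours have sign $-$. Two matched vertices cannot be separated, so they are adjacent. Every tournament on three vertices has a separated pair, so at most two vertices are matched. Taking expectations gives
$$\sum_{a\text{ non-apex}}2^{-\deg a}\le2.$$
The claim follows by convexity. ∎

**Lemma 5.** *For each set $R$, at most $N$ apexes $v$ have $R(v)=R$.*

*Proof.* The vertex $u(v)$ is a non-apex, because it has the apex $v$ as an in-neighbour. It therefore suffices to show that $(R(v),u(v))$ determines $v$.

Suppose that another apex $v'$ gives the same pair. By (P1), $v$ is the only apex in its fixed copy of $Z$, so $v'$ lies outside that copy. Keep the images of $C$ and $B$, and map
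$$(x,u,w,t)\longmapsto(w(v),\,v,\,u(v),\,v').$$
This embeds $D$ and makes $w(v)$ an apex, a contradiction. ∎

**Lemma 6.** *Let $v$ be an apex and $z$ a non-apex not adjacent to $v$. Consider any copy of $G$ created by adding $v\to z$. Then $z$ is adjacent to every vertex of $R(v)$, and one of the following holds.*

1. *The vertex $z$ has exactly one out-neighbour in $R(v)$.*
2. *We are in the primed case, $R(v)\Rightarrow z$, and the roles $x,u,b_0,C$ are played by $w(v),v,z,C(v)$ respectively.*

*Proof.* The new arc does not play $\ell\to x$, since $z$ is a non-apex. The indegree of $v$ is still $r$, so $v$ plays $u$ or $t$. Hence $C\cup\{x\}$ maps onto $R(v)$, and its sink $x$ maps to $w(v)$.

The vertex $z$ plays $w$ or a vertex of $B$. Each of these is adjacent to all of $C\cup\{x\}$ and has exactly one out-neighbour there, except $b_0$, which has none. If $z$ plays $b_0$, then $v$ plays $u$, since $t$ is not adjacent to $b_0$. ∎

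**Lemma 7.** *Let $v,v'$ be apexes with $R=R(v)\ne R'=R(v')$. Suppose that $v$ has no neighbour in $R'\setminus R$ and $v'$ has no neighbour in $R\setminus R'$. Then we are in the primed case, and some common neighbour of $v,v'$ separates $w(v)$ and $w(v')$.*

*Proof.* Put $K=R\cap R'$, $P=R\setminus K$, $P'=R'\setminus K$ and $p=|P|=|P'|$. By Lemma 6, all $p^2$ pairs between $P$ and $P'$ are adjacent. Also, each vertex of $P$ has at most one out-neighbour in $R'$, and each vertex of $P'$ has at most one in $R$. Thus $p^2\le2p$.

Suppose $p=2$. Then equality holds, so no arc goes from $P$ to $K$. But $P$ contains a vertex of $C(v)$, which has at least two out-neighbours in $R$, at most one of them in $P$. This is impossible.

So $P=\{a\}$ and $P'=\{a'\}$. By symmetry, assume $a\to a'$. Each of $a,a'$ has at most one out-neighbour in $K$. Therefore $a=w(v)$, $a'=w(v')$ and $K=C(v)=C(v')$. It follows that $R\Rightarrow a'$, so the second alternative of Lemma 6 holds for the new arc $v\to a'$.

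Let $z$ play $b_2$ in the resulting copy of $G$. In $H$ we have $v\to z$ and $a\to z\to a'$. The vertex $z$ has indegree greater than $r$, so it is a non-apex. It has two out-neighbours in $R'$, namely $a'$ and the image of $c_2$. By Lemma 6, it must be adjacent to $v'$. ∎

Put $\Delta=4e/n$, and let $\mathcal S$ be the family of distinct sets $R(v)$ over apexes $v$ of degree at most $\Delta$. Choose one such representative $v$ for each member of $\mathcal S$.

**Lemma 8.** *We have $|\mathcal S|\le f$, where $f=r!(2\Delta+1)^r$ in the plain case and $f=3^\Delta$ in the primed case.*

*Proof.* In the plain case, take a sunflower of size $L\ge2$ in $\mathcal S$. Removing the common intersection leaves $L$ disjoint petals. By Lemma 7, for any two members, the representative of one has a neighbour in the petal of the other. Each representative has neighbours in at most $\Delta$ petals. Thus $\binom L2\le L\Delta$, so $L\le2\Delta+1$. The sunflower lemma gives the bound.

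In the primed case, each representative $v$ labels its neighbours by
$$\lambda_v(z)=\begin{cases}1&\text{if }z\in R(v),\\2&\text{if }w(v)\to z,\\3&\text{otherwise.}\end{cases}$$
The first two cases are disjoint because $w(v)$ is the sink of $R(v)$.

Any two representatives $v,v'$ disagree on a common neighbour. Indeed, a neighbour of $v$ in $R(v')\setminus R(v)$ receives label 1 from exactly one of them, and the same holds with $v,v'$ exchanged. If there is no such vertex, Lemma 7 gives a common neighbour that receives label 2 from exactly one of them.

A uniformly random map $V(H)\to\{1,2,3\}$ therefore extends at most one $\lambda_v$. It extends each with probability at least $3^{-\Delta}$, so $|\mathcal S|\le3^\Delta$. ∎

At least $n/2$ vertices have degree at most $\Delta$. Lemmas 5 and 8 give $n/2\le N+fN$, so $N\ge n/(4f)$. If $f\le\sqrt n$, then Lemma 4 gives
$$\frac{\Delta n}{2}=2e\ge\frac n{4f}\log\frac{\sqrt n}{8},$$
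and hence $\Delta f=\Omega(\log n)$. If $f>\sqrt n$, the same conclusion follows from the definition of $f$.

Thus $\Delta=\Omega((\log n)^{1/(r+1)})$ in the plain case and $\Delta=\Omega(\log\log n)$ in the primed case. Since $e=\Delta n/4$, both lower bounds follow.

## 4. Upper bounds in Theorem 1

Put $h=(\log n)^{1/(r+1)}$ in the plain case and $h=\log\log n$ in the primed case. We construct a $G$-free graph $H_0$ on $n$ vertices in which all but $O(nh)$ pairs are blocked.

### Construction

Take disjoint sets $A_p$ for $p\in C\cup\{w\}$.

* In the plain case, each is an independent set of size $\lceil h\rceil$.
* In the primed case, $A_c=\{c\}$ for $c\in C$, and $A_w$ is a transitive tournament on $\lceil\log n\rceil$ vertices.

Let $\mathcal R$ be the family of transversals of these $r$ sets, and put $\rho=|\mathcal R|$. In both cases, $(\log n)/\rho=O(h)$.

Take one copy of $B$ and a set $U$ partitioned into $\nu$ two-element sets, called *cells*. The number $\nu=\Theta(n/\rho)$ is specified below. Distinguish one cell $\pi^*$. Join the classes $A_p$, $U$ and $\{b\}$, for $b\in B$, completely to one another as in $Z-x$. Here $A_p$ takes the place of $p$, and $U$ takes the place of $u$.

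For each $R\in\mathcal R$ and each cell $\pi$, add a vertex $v(R,\pi)$ with
$$R\Rightarrow v(R,\pi)\Rightarrow\pi\cup B.$$
Let $W$ be the independent set of these vertices.

Next we add arcs inside $U$. Put $L=\lceil\log n\rceil$. Choose a set $U_0\subseteq U\setminus\pi^*$ of $4L$ vertices $z_{i,\sigma,j}$, where $1\le i\le L$ and $\sigma,j\in\{0,1\}$. Give the vertices of $U\setminus U_0$ distinct binary strings of length $L$. For $a\in U\setminus U_0$, add $a\to z_{i,\sigma,j}$ if the $i$th bit of $a$ is $\sigma$, and add the reverse arc otherwise. The graph on $U$ is bipartite. For distinct $a,a'\in U\setminus U_0$, at least two vertices $z\in U_0$ satisfy $a'\to z\to a$.

In the primed case only, we also add *gadgets*. Using binary strings, choose $O(\log\log n)$ ordered partitions $(P,Q)$ of $A_w$ so that every ordered pair of distinct vertices of $A_w$ lies in some $P\times Q$. For each chosen partition and each $g\in\{w,b_0\}$, add a new copy of
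$$G-(C\cup\{x,u,g\}).$$
Join it to $C$ as in $G$. Join it to every vertex of $P$, $W$ and $Q$ as it is joined in $G$ to $x$, $u$ and $g$, respectively. Since $N_G^-(u)=C\cup\{x\}$, all vertices of $W$ still have indegree $r$.

Finally, choose $\nu$ minimal so that there are at least $n$ vertices. The surplus is less than $\rho+2$. Remove it by deleting vertices $v(R,\pi^*)$ and then, only if all of these have been deleted, a vertex of $\pi^*$. This gives $H_0$.

### The graph $H_0$ is $G$-free

Let $Z'$ be a copy of $Z$ in $H_0$. We first show that it meets no gadget.

Suppose it meets a gadget $\Gamma$ with partition $(P,Q)$. As $Z'$ is a tournament, it lies in $\Gamma\cup C\cup A_w\cup W$. The gadget has $|V(Z)|-m-1$ vertices. Within it, the copy of $\ell$ is isolated and the copies of $t$ and $b_1$ are nonadjacent. So $Z'$ has at most $|V(Z)|-m-3$ vertices in $\Gamma$, and at least three in $A_w\cup W$.

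A vertex of $W$ has only one neighbour in $A_w\cup W$. Hence $Z'$ avoids $W$ and has at least three vertices in $A_w$. Take three that are consecutive in the transitive order of $Z'\cap A_w$. Two of them lie on the same side of $(P,Q)$, and no vertex of $Z'$ other than the third can separate these two. By (P2), both lie in the image of $T$. The remaining vertex of that directed triangle separates them, so it is our third vertex. This contradicts the transitivity of $A_w$.

Thus $Z'$ lies in the union of the classes $W$, $U$, $A_p$ and $\{b\}$. All arcs between two classes follow the corresponding arc of $Z$, with $W$ in place of $x$. The part of $Z'$ in any one class is a transitive tournament, and two consecutive vertices of it would be unseparated in $Z'$. By (P2), $Z'$ has at most one vertex, and hence exactly one, in each class. By (P1), its triangle $T$ lies in $W\cup U\cup A_w$.

Suppose that $Z'$ extends to a copy of $G$. Its vertex $v\in W$ has indegree $r$, so it plays $u$. Then $x$ is played by some $a\in A_w$, and $w$ by some $z\in U$. The vertex $v'$ playing $t$ satisfies $a\to v'\to z$, which forces $v'\in W$. Now $v$ and $v'$ have the same $r$ in-neighbours and a common out-neighbour in $U$. They have the same transversal and the same cell, so $v=v'$, a contradiction.

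### Almost all pairs are blocked

Each of the following new arcs creates a copy of $G$.

1. *An arc into $v=v(R,\pi)$.* The set $\{v\}\cup R\cup\pi\cup B$ contains a copy of $D$ with $v$ as $x$. The new arc supplies the leaf.

2. *An arc $v(R,\pi)\to z$, where $z$ lies in a cell $\pi'\notin\{\pi,\pi^*\}$.* Let $R\cap A_w=\{a\}$. Map $(x,u,w,t)$ to $(a,v(R,\pi),z,v(R,\pi'))$. Use $R\setminus\{a\}$ for $C$, the fixed copy of $B$, and another vertex of $U$ for $\ell$.

3. *An arc $a\to a'$ inside $U\setminus(U_0\cup\pi^*)$.* Map $(w,x)$ to $(a,a')$, and map $u,t$ to two vertices $z\in U_0$ with $a'\to z\to a$. Use a transversal of the sets $A_c$ for $C$, the fixed copy of $B$, and an in-neighbour of $a'$ in $W$ for $\ell$.

4. *In the primed case, an arc $v\to a'$ from $W$ to $A_w$.* Let $a$ be the in-neighbour of $v$ in $A_w$. Put $g=w$ if $a'\to a$, and $g=b_0$ otherwise. Map $(x,u,g)$ to $(a,v,a')$. Use $C$ and a gadget for $g$ whose partition has $a\in P$ and $a'\in Q$.

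Let $E$ consist of $B$, $\pi^*$, all sets $A_c$ with $c\in C$, and all gadgets. In the plain case, include $A_w$ as well. Then $|E|=O(h)$, so $O(nh)$ pairs meet $E$.

Consider the pairs disjoint from $E$. Those meeting $W$ are blocked, apart from $O(n)$ existing arcs. The rest lie in $U\cup A_w$, and they are blocked unless they meet $U_0\cup A_w$. The number of these last exceptions is
$$O\big((n/\rho+\log n)\log n\big)=O(nh).$$
Every saturated extension of $H_0$ therefore has $O(nh)$ arcs. This proves Theorem 1. ∎

## 5. Free graphs that cannot be completed to tournaments

The main ingredient of Theorem 2 is the following lemma, a version for families of the result of [6]. Finiteness is essential, since the statement fails for the family of all directed cycles.

**Lemma 9.** *Let $\mathcal F$ be a finite nonempty family of oriented graphs, each with an arc. There is an $\mathcal F$-free oriented graph $H$ that is contained in no $\mathcal F$-free tournament.*

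*Proof.* If some member is an oriented forest, take a large edgeless graph. Every large tournament contains a large transitive tournament, and hence that forest. So assume that the underlying graph of every member has a cycle.

We choose a sparsest member, delete a matching from it, and glue copies of the result along a hypergraph of large girth. Such gluing is a standard device in structural Ramsey theory. Density and connectivity below refer to underlying graphs, and 2-connected graphs have at least three vertices.

**Step 1: a measure of density.** For a graph $F$ with a cycle, let $e(X)$ count the edges inside a vertex set $X$. The usual 2-density is
$$d(F)=\max_{|X|\ge3}\frac{e(X)-1}{|X|-2}>1.$$
Call the sets attaining the maximum *tight*, and let $s(F)$ be the largest size of a tight set. The subgraphs induced by tight sets of size $s(F)$ are *bricks*. Let $F^*$ be their union.

With $d=d(F)$ and $s=s(F)$, we have
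$$e(X)\le d(|X|-2)+1\qquad\text{whenever }|X|\ge2.\tag{1}$$
We record three consequences.

(i) *Every tight set induces a 2-connected graph.* Otherwise, write $X=X_1\cup X_2$, where $|X_1\cap X_2|=1$, both parts have at least two vertices, and every edge lies inside a part. Then (1) gives $e(X)\le d(|X|-3)+2<d(|X|-2)+1$.

(ii) *Distinct bricks share at most one vertex.* If their vertex sets $X,Y$ share at least two, then
$$e(X\cup Y)\ge e(X)+e(Y)-e(X\cap Y)\ge d(|X\cup Y|-2)+1.$$
So $X\cup Y$ would be a larger tight set.

(iii) *In any nonempty collection of bricks, at least three vertices belong to exactly one member.* Suppose $j$ bricks cover $v$ vertices. They are edge-disjoint, so $j(d(s-2)+1)\le d(v-2)+1$. The number of vertices covered exactly once is at least
$$2v-js\ge j(s-4)+4+2(j-1)/d.$$
This is at least 4 if $s\ge4$. If $s=3$, then $d=2$ and the right side equals 3.

Let $b(F)$ be the largest number of edges in a 2-connected subgraph of $F^*$. Choose $G\in\mathcal F$ for which $(d(G),s(G),b(G))$ is lexicographically smallest.

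**Step 2: a matching.** Let $Q_1,\dots,Q_q$ be the blocks of $G^*$. By (i), each is a union of bricks. Order them so that each meets the union of its predecessors in at most one vertex.

By (iii), choose $x_i\in Q_i$ that lies in no earlier block and in exactly one brick $B_i$ of $Q_i$. By (i), it has a neighbour $y_i$ in $B_i$ that lies in no earlier block. The edges $x_iy_i$ form a matching $M$.

Let $G^-$ be the union of the bricks other than $B_1,\dots,B_q$. By (ii), it contains no edge of $M$. It has two further properties.

(iv) *Every 2-connected subgraph of $G^-$ has fewer than $b(G)$ edges.* Such a subgraph lies in some $Q_i$ and misses $x_iy_i$.

(v) *No path in $G^-$ joins $x_i$ to $y_i$.* Together with $x_iy_i$, such a path would form a cycle, and so would lie in $Q_i$. Its first edge would belong to a second brick of $Q_i$ containing $x_i$.

**Step 3: the construction.** Let $\gamma$ be the largest number of arcs in a member of $\mathcal F$. Take a $2q$-uniform hypergraph given by the Erdős–Hajnal theorem for this $\gamma$. For each of its vertices $z$, create two vertices $z^0,z^1$, which together form a *port*. Split each hyperedge into two ordered $q$-tuples, its 0-half and its 1-half.

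For each $\sigma$-half $(z_1,\dots,z_q)$, take a copy of $G-M$, the graph obtained by deleting the arcs of $M$. Identify the tail and head of the $i$th deleted arc with $z_i^\sigma$ and $z_i^{1-\sigma}$, respectively. All other vertices of the copy are new.

Let $H$ be the union of these copies. Two copies share at most one port, and no port spans an arc. So $H$ is an oriented graph.

Given a tournament containing $H$, give $z$ the colour $\sigma$ for which $z^\sigma\to z^{1-\sigma}$. Some hyperedge is monochromatic, say of colour $\sigma$. The copy on its $\sigma$-half is then completed to $G$. Thus no tournament containing $H$ is $\mathcal F$-free.

**Step 4: $H$ is $\mathcal F$-free.** Suppose $H$ contains $F\in\mathcal F$. We may ignore the isolated vertices of $F$. Then $F$ lies in the union $L$ of at most $\gamma$ of the copies. By the girth condition, the incidence graph between these copies and their ports is a forest. So the copies can be ordered such that each meets the union of its predecessors in nothing or in exactly one port.

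Let $L^+$ be the underlying graph of $L$ with an edge added in each port. It is built from copies of the underlying graph of $G$ by disjoint unions and by gluing along single edges.

These operations preserve the bound $d(\cdot)\le d(G)$. By (i), it suffices to check 2-connected sets $X$. If $X$ is not contained in one side, it contains both ends of the common edge. Its parts $X_1,X_2$ in the two sides then satisfy
$$e(X)=e(X_1)+e(X_2)-1\le d(G)(|X|-2)+1.$$
Hence $d(F)\le d(L^+)\le d(G)$, and equality holds by the choice of $G$.

A tight set $X$ of $F$ consequently spans the same edges in $F$ and in $L^+$. In particular, it contains no whole port. Being 2-connected, it lies on one side of each gluing, and hence in a single copy. It is thus a tight set of that copy of $G$ containing no edge of $M$. This gives $s(F)\le s(G)$, and again equality holds. It follows that $F^*$ lies in the union of the copies of $G^-$.

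Let $S$ be a 2-connected subgraph of $F^*$, and consider the last copy containing an edge of $S$. If $S$ also has an edge in an earlier copy, some cycle of $S$ passes through both edges. That cycle contains a path in the last copy of $G^-$ between the two vertices of a port, contrary to (v).

So $S$ lies in one copy of $G^-$. By (iv), $b(F)<b(G)$, which contradicts the choice of $G$. ∎

## 6. Proof of Theorem 2

Fix $k\ge2$. A *$k$-class* is the class $\mathcal K$ of all $\mathcal F$-free oriented graphs, where $\mathcal F$ is nonempty and its members have between 2 and $k$ vertices, none of them isolated. Write $f_{\mathcal K}(n)=\operatorname{sat}(n,\mathcal F)$. Isolated vertices of forbidden graphs are irrelevant for $n\ge k$, so it suffices to prove $f_{\mathcal K}(n)=O(n\log n)$ for every $k$-class.

There are finitely many $k$-classes. By induction on inclusion, assume the bound for all $k$-classes properly contained in $\mathcal K$.

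Let $I_k$ be the edgeless graph on $k$ vertices, and let $+$ denote disjoint union. Let $A[v\leftarrow X]$ be obtained from $A$ by replacing the vertex $v$ with the oriented graph $X$, each vertex of which inherits the in- and out-neighbours of $v$.

**Step 1: reduction to classes that allow substitution.** Consider the following property, required for all $A,v,X$:
$$A[v\leftarrow I_k]\in\mathcal K\ \text{ and }\ X\in\mathcal K\quad\Longrightarrow\quad A[v\leftarrow X]\in\mathcal K.\tag{2}$$
Suppose it fails for some $A,v,X$. Define
$$\mathcal K'=\{Y: A[v\leftarrow(Y+I_k)]\in\mathcal K\}.$$
This class is closed under taking subgraphs. A forbidden copy uses at most $k$ vertices, so $\mathcal K'$ contains all edgeless graphs, and membership is unaffected by isolated vertices. For the same reason, every graph outside $\mathcal K'$ has a subgraph on at most $k$ vertices outside $\mathcal K'$. Thus $\mathcal K'$ is a $k$-class. It is contained in $\mathcal K$ and omits $X$.

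If $Y$ has at least $k$ vertices, then $Y\in\mathcal K'$ if and only if $A[v\leftarrow Y]\in\mathcal K$. Indeed, vertices of $I_k$ in a forbidden copy can be replaced by unused vertices of $Y$.

Take a minimum saturated graph $Y$ for $\mathcal K'$ on $n-|V(A)|+1$ vertices. Then $A[v\leftarrow Y]$ belongs to $\mathcal K$, and every nonadjacent pair inside $Y$ is blocked. Hence
$$f_{\mathcal K}(n)\le f_{\mathcal K'}(n-|V(A)|+1)+|V(A)|\,n=O(n\log n).$$
We may therefore assume (2).

**Step 2: forcing a sparse cut.** Let $\widehat{\mathcal F}$ consist of all oriented graphs on at most $k$ vertices that admit a homomorphism from a member of $\mathcal F$. An oriented graph is $\widehat{\mathcal F}$-free exactly when its *$k$-fold blow-up*, obtained by replacing every vertex with $I_k$, belongs to $\mathcal K$.

Apply Lemma 9 to $\widehat{\mathcal F}$, and extend the resulting graph to an $\widehat{\mathcal F}$-saturated graph $A$. It is not a tournament, so it has nonadjacent vertices $a,b$. The $k$-fold blow-up of $A$ belongs to $\mathcal K$. This ceases to hold if either $a\to b$ or $b\to a$ is added to $A$.

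Let $J_{0,0}$ be obtained from $A$ by replacing every vertex other than $a,b$ with $I_k$. Obtain $J_{i,j}$ from $J_{0,0}$ by adding:

* $i$ new vertices, each joined to $J_{0,0}-\{a,b\}$ as $a$ is, and each sending an arc to $b$;
* $j$ new vertices, each joined to $J_{0,0}-\{a,b\}$ as $b$ is, and each sending an arc to $a$.

Write $J_{i,j}[X,Y]$ for the result of substituting $X$ for $a$ and $Y$ for $b$. Call $(i,j)$ *admissible* if $J_{i,j}[I_k,I_k]\in\mathcal K$. By the choice of $A$, the pair $(0,0)$ is admissible, and every admissible pair has $i,j<k$. Choose an admissible pair with $i+j$ maximum, and put $J=J_{i,j}$.

Suppose $H\in\mathcal K$ contains $J[X,Y]$, where $X$ and $Y$ each have more than $k$ vertices. Then no vertex of $X$ has $k$ out-neighbours in $Y$. Otherwise, that vertex, those $k$ out-neighbours, $k$ other vertices of $X$, and $J-\{a,b\}$ would contain $J_{i+1,j}[I_k,I_k]$, contradicting maximality. Likewise, no vertex of $Y$ has $k$ out-neighbours in $X$. So $H$ has at most $k|V(H)|$ arcs between $X$ and $Y$.

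**Step 3: recursion.** Put $c=|V(J)|-2$. Take minimum saturated graphs $X,Y$ for $\mathcal K$ on $\lfloor(n-c)/2\rfloor$ and $\lceil(n-c)/2\rceil$ vertices. Two applications of (2) show that $J[X,Y]\in\mathcal K$. Extend this graph to a saturated graph.

No arc is added inside $X$ or inside $Y$. By Step 2, at most $kn$ arcs join them. At most $cn$ arcs meet the remaining vertices. For all large $n$, we obtain
$$f_{\mathcal K}(n)\le f_{\mathcal K}\!\left(\left\lfloor\frac{n-c}2\right\rfloor\right)+f_{\mathcal K}\!\left(\left\lceil\frac{n-c}2\right\rceil\right)+(k+c)n.$$
The recursion has $O(\log n)$ levels, each contributing $O(n)$. Hence $f_{\mathcal K}(n)=O(n\log n)$, which completes the induction. ∎
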